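\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,enumerate}
\usepackage{geometry}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Fz}{\cF^{z}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\id}{\operatorname{id}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Character tables of fusion systems]{A short proof of the determinant formula for character tables of fusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
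Let $X$ be the table of values of a $\ZZ$-basis of the stable virtual characters of a saturated fusion system $\cF$ on a finite $p$-group $S$. Lawrence and Semeraro proved that $|\det X|^2$ is the product of the orders $|C_S(s)|$, with one fully centralised element $s$ taken from each $\cF$-class. We give a short proof which starts from the definition of saturation and otherwise needs only textbook facts about finite groups and their characters. A virtual character of $S\times S$ takes the place of column orthogonality. It yields two factorisations of one integer prime to $p$, and the formula follows by comparing them. The characteristic idempotent, lattice duality, realising groups and Brauer characters are all avoided.
\end{abstract}


\maketitle

\section{Introduction}\label{s:intro}

Fix a prime $p$ and a fusion system $\cF$ on a finite $p$-group $S$. The \emph{$\cF$-class} $g^\cF$ of an element $g\in S$ consists of the images of $g$ under morphisms of $\cF$. It is a union of $S$-classes, and $g$ is \emph{fully $\cF$-centralised} when its own $S$-class $g^S$ is one of the smallest of these, that is, when $|C_S(g)|$ is as large as possible. Choose one fully $\cF$-centralised element from each $\cF$-class. Let $\Fz$ be the resulting set and let $k=|\Fz|$.

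Write $\Ch(S)$ for the group of virtual complex characters of $S$, and $\Ch(S)^\cF$ for the subgroup of \emph{$\cF$-stable} ones, meaning those which are constant on $\cF$-classes. Each $\ZZ$-basis $B$ of $\Ch(S)^\cF$ gives a \emph{character table}
\[
X=\big(\psi(s)\big)_{\psi\in B,\ s\in\Fz}
\]
for $\cF$. This matrix is square (Lemma~\ref{lem:ppower}). Our purpose is to give a simple proof of the following theorem, which was conjectured by Semeraro (see \cite[Conj.~A]{L24}) and proved in \cite[Thm.~1.1]{LS}.

\begin{thm}[Lawrence--Semeraro]\label{t:main}
If $\cF$ is saturated then, for every choice of $B$,
\[
\det\big(X\overline X^{\,T}\big)=\prod_{s\in\Fz}|C_S(s)|.
\]
\end{thm}

We comment first on earlier work. For $\cF=\cF_S(S)$ the formula is a consequence of column orthogonality. For the fusion system of a finite group on a Sylow $p$-subgroup it is due to Olsson \cite{O82} and Lawrence \cite{L24}; see \cite[Section~3]{LS}. The general proof in \cite{LS} begins with Ragnarsson's characteristic idempotent \cite{R06} and Reeh's formula for its fixed points \cite{R16}. It identifies the action of the idempotent on class functions with an orthogonal projection, and then obtains the $p$-part of the determinant from a duality theorem for lattices and a computation of class sizes. Other primes are excluded by realising $\cF$ in a finite group, using a theorem of Park \cite{P16}, and applying an argument with Brauer characters from \cite{L24}.

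The proof given here needs none of these results. Call a virtual character $\theta$ of $S\times S$ \emph{$\cF$-diagonal} if
\[
\theta(g,h)=\begin{cases}\theta(s,s)&\text{if $g,h\in s^\cF$ for some $s\in\Fz$,}\\ 0&\text{otherwise.}\end{cases}
\]
There are two ingredients.

\emph{(i) A matrix identity (Section~\ref{s:stable}).} Every $\cF$-diagonal $\theta$ gives an integer matrix $A$ with $X^TA\overline X=\diag(\theta(s,s))$. The most obvious choice of $\theta$ already shows that $|\det X|^2$ is a power of $p$.

\emph{(ii) A good choice of $\theta$ (Sections~\ref{s:bisets} and~\ref{s:character}).} For saturated $\cF$, we can choose $\theta$ so that $\theta(s,s)$ is a multiple of $|C_S(s)|$ and $\theta(s,s)|s^\cF|/|S|$ is an integer prime to $p$, for all $s\in\Fz$.

If $\Gamma$ is the Gram matrix of $B$, then (i) gives
\[
\det A\cdot\det\Gamma=\prod_{s\in\Fz}\frac{\theta(s,s)\,|s^\cF|}{|S|}
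=\prod_{s\in\Fz}\frac{\theta(s,s)}{|C_S(s)|}\cdot\frac{|s^\cF|}{|s^S|}.
\]
By (ii) the middle term is prime to $p$. All the factors on the left and on the right are integers, so they too are prime to $p$, and the theorem follows at once.

Beyond the definition of a saturated fusion system, we assume only Sylow's theorem, the orbit-counting lemma and basic ordinary character theory. The references below serve to give credit, and no step depends on them.

\medskip\noindent\textbf{Structure of the paper:} Section~\ref{s:stable} deals with (i), for an arbitrary fusion system. In Section~\ref{s:bisets} we build a virtual $(S\times S)$-set from the saturation axioms, and in Section~\ref{s:character} we check that its character satisfies (ii). The proof is completed in Section~\ref{s:proof}. Section~\ref{s:example} contains a worked example and Section~\ref{s:remarks} two remarks.

\medskip\noindent\textbf{Acknowledgements:} Proposition~\ref{prop:biset} is not new. It asserts the existence of a virtual characteristic biset, a notion due to Linckelmann and Webb, and such bisets were constructed by Broto, Levi and Oliver \cite[Prop.~5.5]{BLO03}. Our proof is their procedure of adding orbits, with the congruences arranged as by Reeh \cite[Lem.~4.6]{R15}. Lemma~\ref{lem:extend} is the only part of the saturation of $\cF\times\cF$ that this procedure requires. Identity (i) is modelled on the Cartan matrix identity of Olsson and Lawrence. The idea of applying bisets to this problem comes from \cite{LS}, as do the formula for $\det\Gamma$ and the integrality of $|s^\cF|/|s^S|$ \cite[Lems.~8.1 and~7.1]{LS}. The contribution of this note is Lemma~\ref{lem:matrix} and its use in Lemma~\ref{lem:ppower} and Section~\ref{s:proof}.

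\section{$\cF$-stable and $\cF$-diagonal virtual characters}\label{s:stable}

In this section $\cF$ need not be saturated.

\begin{lem}\label{lem:matrix}
For each $\cF$-diagonal virtual character $\theta$ of $S\times S$ there is an integer matrix $A$, with rows and columns indexed by $B$, such that
\[
X^TA\overline X=\diag\big(\theta(s,s)\big)_{s\in\Fz}.
\]
\end{lem}

\begin{proof}
The quotient $\Ch(S)/\Ch(S)^\cF$ is torsion-free, so $B$ extends to a $\ZZ$-basis $B'$ of $\Ch(S)$. Like $\Irr(S)$, the set $B'$ is linearly independent over $\CC$. The irreducible characters of $S\times S$ are the functions $\chi(g)\overline{\chi'(h)}$ with $\chi,\chi'\in\Irr(S)$, so there are integers $a_{\psi\phi}$ with
\[
\theta(g,h)=\sum_{\psi,\phi\in B'}a_{\psi\phi}\,\psi(g)\overline{\phi(h)}\qquad(g,h\in S).
\]
The function $h\mapsto\theta(g,h)$ depends only on the $\cF$-class of $g$, and hence so does its coefficient $\sum_\psi a_{\psi\phi}\psi(g)$ at each $\overline\phi$. Thus $\sum_\psi a_{\psi\phi}\psi$ lies in $\Ch(S)^\cF$, which means that $a_{\psi\phi}=0$ for $\psi\notin B$. Exchanging the two variables shows that $a_{\psi\phi}=0$ for $\phi\notin B$. Now put $A=(a_{\psi\phi})_{\psi,\phi\in B}$ and let $g$ and $h$ run over $\Fz$.
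\end{proof}

The next statement is known: see \cite[Thm.~1]{S24} for the first assertion and \cite[Thm.~B]{L24} for the second.

\begin{lem}\label{lem:ppower}
The matrix $X$ is square, and $d:=\det\big(X\overline X^{\,T}\big)=|\det X|^2$ is a power of $p$.
\end{lem}

\begin{proof}
Let $E=\{(g,h)\in S\times S: h\in g^\cF\}$, and let $\theta$ be the class function equal to $|S|^2$ on $E$ and to $0$ elsewhere. For $\chi\in\Irr(S\times S)$, the inner product
\[
\langle\chi,\theta\rangle=\sum_{(g,h)\in E}\chi(g,h)
\]
is an algebraic integer. A Galois automorphism replaces each $\chi(g,h)$ by $\chi(g^r,h^r)$ for some fixed $r$ prime to $p$, and the map $(g,h)\mapsto(g^r,h^r)$ permutes $E$. Hence $\langle\chi,\theta\rangle\in\ZZ$, and $\theta$ is an $\cF$-diagonal virtual character.

By Lemma~\ref{lem:matrix} we have $X^TA\overline X=|S|^2I_k$ for some integer matrix $A$, so the columns of $X$ are linearly independent. So are its rows, because $B$ is linearly independent over $\CC$ and consists of functions determined by their values on $\Fz$. Thus $X$ is square, and $d\cdot\det A=|S|^{2k}$. It follows that the algebraic integer $d$ is rational, and so it is a positive integer dividing $|S|^{2k}$.
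\end{proof}

\section{Saturation and a virtual biset}\label{s:bisets}

We compose maps from right to left and write $c_a(u)=aua^{-1}$. For $P\le S$, let $\Aut_S(P)$ be the group of automorphisms $c_a$ of $P$ with $a\in N_S(P)$. Following \cite[Part~I, Def.~2.2]{AKO11}, the system $\cF$ is \emph{saturated} if every $\cF$-conjugacy class of subgroups of $S$ has a member $Q$ with these two properties:
\begin{enumerate}
\item[(S1)] $\Aut_S(Q)$ is a Sylow $p$-subgroup of $\Aut_\cF(Q)$;
\item[(S2)] every isomorphism $\alpha\colon P\to Q$ in $\cF$ extends to a morphism $N_\alpha\to S$ in $\cF$, where $N_\alpha=\{a\in N_S(P):\alpha c_a\alpha^{-1}\in\Aut_S(Q)\}$.
\end{enumerate}
From now on we assume that $\cF$ is saturated, and we fix one such $Q$ in each class.

\subsection{Graphs}
Put $G=S\times S$. By a \emph{graph} we mean a subgroup of $G$ of the form
\[
\Delta(P,\varphi)=\{(u,\varphi(u)):u\in P\},\qquad P\le S,\quad\varphi\in\Hom_\cF(P,S).
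\]
Its \emph{type} is the $\cF$-conjugacy class of $P$. Subgroups of graphs are graphs. Suppose that $\gamma=\alpha_1\times\alpha_2$ with $\alpha_i\in\Hom_\cF(H_i,S)$. Then $\gamma$ sends any graph $\Delta(P,\varphi)\le H_1\times H_2$ to $\Delta(\alpha_1(P),\alpha_2\varphi\alpha_1^{-1})$. The same applies to $\gamma^{-1}$, so for every $H\le H_1\times H_2$:
\begin{equation}\label{e:type}
\text{$H$ and $\gamma(H)$ are graphs of the same type, or neither is a graph.}
\end{equation}
In particular, $G$-conjugates of graphs are graphs.

\begin{lem}\label{lem:extend}
Let $\Delta=\Delta(P,\varphi)$ be a graph, and let $Q$ be the chosen $\cF$-conjugate of $P$. Then some $\gamma=\alpha_1\times\alpha_2$ as above is defined on $N_G(\Delta)$ and maps $\Delta$ onto $\Delta(Q,\id)$.
\end{lem}

\begin{proof}
Take an isomorphism $\alpha\colon P\to Q$ in $\cF$. By (S1) and Sylow's theorem, we may compose it with an element of $\Aut_\cF(Q)$ to arrange that $\alpha\Aut_S(P)\alpha^{-1}\le\Aut_S(Q)$. Put $\beta=\alpha\varphi^{-1}\colon\varphi(P)\to Q$. If $(a,b)$ normalises $\Delta$, then $a$ normalises $P$, $b$ normalises $\varphi(P)$, and $c_b\varphi=\varphi c_a$ on $P$. Therefore
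\[
\beta c_b\beta^{-1}=\alpha c_a\alpha^{-1}\in\Aut_S(Q).
\]
This shows that $N_G(\Delta)\le N_\alpha\times N_\beta$. Let $\alpha_1$ and $\alpha_2$ be the extensions of $\alpha$ and $\beta$ given by (S2). Then $\gamma(u,\varphi(u))=(\alpha(u),\alpha(u))$ for all $u\in P$.
\end{proof}

\subsection{Fixed points}
Given an integer $\lambda_\Delta$ for each graph $\Delta$, we count the fixed points of $H\le G$ on the virtual $G$-set $\sum_\Delta\lambda_\Delta\,G/\Delta$ by setting
\[
f(H)=\sum_\Delta\lambda_\Delta\,\big|(G/\Delta)^H\big|.
\]
For any choice of coefficients, $f$ is invariant under conjugation and has the following properties.
\begin{enumerate}
\item[(F1)] $f(H)=0$ unless $H$ is a graph.
\item[(F2)] Adding $1$ to $\lambda_\Delta$ adds $[N_G(\Delta):\Delta]$ to $f(H)$ when $H$ is conjugate to $\Delta$. It does not affect $f(H)$ for any other $H$ with $|H|\ge|\Delta|$.
\item[(F3)] If $H\unlhd N\le G$, then $\sum_{xH\in N/H}f(\langle H,x\rangle)$ is divisible by $[N:H]$.
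\end{enumerate}
The first two hold because $H$ fixes the coset $x\Delta$ exactly when $x^{-1}Hx\le\Delta$. The third is the orbit-counting lemma for the action of $N/H$ on each of the sets $(G/\Delta)^H$.

\begin{prop}\label{prop:biset}
The integers $\lambda_\Delta$ can be chosen so that:
\begin{enumerate}
\item[(a)] $f$ takes the same value on any two graphs of the same type;
\item[(b)] the sum of the $\lambda_\Delta$ with $|\Delta|=|S|$ is prime to $p$.
\end{enumerate}
\end{prop}

\begin{proof}
The graphs of order $|S|$ are the $\Delta(S,\alpha)$ with $\alpha\in\Aut_\cF(S)$, and conjugation by $(a,b)$ replaces $\alpha$ by $c_b\alpha c_a^{-1}$. Their conjugacy classes therefore correspond to the cosets of the normal subgroup $\Inn(S)$ of $\Aut_\cF(S)$. These classes all have the same size, and by (S1) their number is prime to $p$. Begin with $\lambda_\Delta=1$ for one graph in each of these classes, and with all other coefficients zero. Then (b) holds, and by (F2) so does (a) for graphs of order $|S|$.

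Now let $q<|S|$ be a power of $p$, and suppose that (a) holds for graphs of order greater than $q$. Let $\Delta$ be a graph of order $q$, and put $N=N_G(\Delta)$. Take $\gamma$ and $\Delta_0=\Delta(Q,\id)=\gamma(\Delta)$ from Lemma~\ref{lem:extend}, noting that $\Delta_0$ depends only on the type of $\Delta$. For $x\in N\setminus\Delta$ the group $\langle\Delta,x\rangle$ has order greater than $q$, so \eqref{e:type}, (F1) and our supposition give
\[
f(\langle\Delta,x\rangle)=f(\langle\Delta_0,\gamma(x)\rangle).
\]
Thus the sums in (F3) for $\Delta\unlhd N$ and for $\Delta_0\unlhd\gamma(N)$ agree term by term, except possibly at the identity coset. Subtracting one from the other, we find that
\[
\mu_\Delta=\frac{f(\Delta_0)-f(\Delta)}{[N:\Delta]}
\]
is an integer. For one $\Delta$ in each conjugacy class of graphs of order $q$, add $\mu_\Delta$ to $\lambda_\Delta$, making all these changes simultaneously. By (F2), the values of $f$ on larger subgroups are unchanged, and the new value on each graph $\Delta$ of order $q$ is the old value $f(\Delta_0)$. So (a) now holds for graphs of order at least $q$, and (b) is unaffected. Descending induction on $q$ completes the proof.
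\end{proof}

\section{The permutation character}\label{s:character}

Ingredient (ii) is obtained by evaluating $f$ on cyclic subgroups.

\begin{prop}\label{prop:theta}
There is an $\cF$-diagonal virtual character $\theta$ of $S\times S$ such that, for every $s\in\Fz$:
\begin{enumerate}
\item[(a)] $e_s:=\theta(s,s)/|C_S(s)|$ is an integer;
\item[(b)] $n_s:=\theta(s,s)\,|s^\cF|/|S|$ is an integer prime to $p$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose the $\lambda_\Delta$ as in Proposition~\ref{prop:biset}. Let $\theta_\Delta$ be the permutation character of $G$ on $G/\Delta$, and put $\theta=\sum_\Delta\lambda_\Delta\theta_\Delta$, so that $\theta(g,h)=f(\langle(g,h)\rangle)$. The group $\langle(g,h)\rangle$ is a graph if and only if $h\in g^\cF$, and its type is then the class of $\langle g\rangle$. Hence $\theta$ is $\cF$-diagonal, by (F1) and Proposition~\ref{prop:biset}(a).

(a) The group $1\times C_S(s)$ commutes with $(s,s)$, so it permutes the fixed points of $(s,s)$ on $G/\Delta$. It does so freely, since the point stabilisers are graphs and graphs meet $1\times S$ trivially. So $|C_S(s)|$ divides every $\theta_\Delta(s,s)$.

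(b) Let $\Delta=\Delta(P,\varphi)$. The coset $(a,b)\Delta$ is fixed by $(s,h)$ exactly when $a^{-1}sa\in P$ and $b^{-1}hb=\varphi(a^{-1}sa)$. For each $a$ satisfying the first condition and each $b\in S$, just one $h$ satisfies the second. As each coset has $|P|$ elements,
\[
\frac1{|S|}\sum_{h\in S}\theta_\Delta(s,h)=\frac{|\{a\in S:a^{-1}sa\in P\}|}{|P|}=\big|(S/P)^{\langle s\rangle}\big|\equiv[S:P]\pmod p.
\]
Since $\theta$ is $\cF$-diagonal, we have $n_s=|S|^{-1}\sum_{h\in S}\theta(s,h)$. Hence $n_s$ is an integer congruent modulo $p$ to the sum in Proposition~\ref{prop:biset}(b).
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Take $\theta$ from Proposition~\ref{prop:theta}, let $A$ be the integer matrix given by Lemma~\ref{lem:matrix}, and recall that $d=|\det X|^2$. Then
\begin{equation}\label{e:A}
d\cdot\det A=\prod_{s\in\Fz}\theta(s,s)=\prod_{s\in\Fz}e_s\cdot\prod_{s\in\Fz}|C_S(s)|.
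\end{equation}
We show that $\det A$ and all the $e_s$ are prime to $p$.

The Gram matrix $\Gamma=(\langle\psi,\phi\rangle)_{\psi,\phi\in B}$ has integer entries. Computing the inner products one $\cF$-class at a time gives $\Gamma=X\diag(|s^\cF|/|S|)\overline X^{\,T}$, so by \eqref{e:A},
\begin{equation}\label{e:first}
\det A\cdot\det\Gamma=\det A\cdot d\prod_{s\in\Fz}\frac{|s^\cF|}{|S|}=\prod_{s\in\Fz}n_s.
\end{equation}
The right-hand side is prime to $p$, and therefore so is $\det A$.

For $s\in\Fz$, the size of each $S$-class in $s^\cF$ is a power of $p$ and is at least $|s^S|$. Hence $m_s:=|s^\cF|/|s^S|$ is an integer. Since $|S|=|C_S(s)|\,|s^S|$, we have
\begin{equation}\label{e:second}
e_s\,m_s=n_s,
\end{equation}
and therefore $e_s$ is prime to $p$.

Finally, $d$ is a power of $p$ by Lemma~\ref{lem:ppower}. Taking $p$-parts in \eqref{e:A} gives $d=\prod_{s\in\Fz}|C_S(s)|$.
\end{proof}

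The two main intermediate results of the original proof, \cite[Prop.~6.5 and Thm.~7.4]{LS}, appear here as by-products.

\begin{cor}
The determinant of $\Gamma$ is prime to $p$, and for each $s\in\Fz$ the $p$-part of $|s^\cF|$ is $[S:C_S(s)]$.
\end{cor}

\begin{proof}
The other factors in \eqref{e:first} and \eqref{e:second}, namely $\det\Gamma$ and $m_s$, are also prime to $p$.
\end{proof}

\section{An example}\label{s:example}

Let $\cF$ be the fusion system of the symmetric group $\Sigma_4$ on its Sylow $2$-subgroup $S=\langle(1324),(12)\rangle$, and let $V$ be the normal four-group of $\Sigma_4$.

\medskip\noindent\emph{The biset.} Since $\Aut_\cF(S)=\Inn(S)$, the construction in Proposition~\ref{prop:biset} starts from $G/\Delta(S,\id)$. Let $\tau\in\Aut(V)$ have order $3$. At this stage $f(\Delta(V,\id))=4$ and $f(\Delta(V,\tau))=0$, while $\Delta(V,\tau)$ has index $4$ in its normaliser. So one copy of $G/\Delta(V,\tau)$ is added. The result is the set $\Sigma_4$, with $G$ acting by multiplication on both sides, and it needs no further correction. Thus $\theta(s,s)=|C_{\Sigma_4}(s)|$:
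\[
\begin{array}{c|cccc}
s&1&(12)(34)&(12)&(1324)\\\hline
\theta(s,s)&24&8&4&4\\
|C_S(s)|&8&8&4&4\\
e_s&3&1&1&1\\
m_s&1&3&1&1
\end{array}
\]

\medskip\noindent\emph{The matrices.} The restrictions to $S$ of the irreducible characters of $\Sigma_4$ of degrees $1$ and $3$ form a basis $B$ (compare \cite[Section~3]{L24}), for which
\[
X=\begin{pmatrix}1&1&1&1\\1&1&-1&-1\\3&-1&1&-1\\3&-1&-1&1\end{pmatrix},\quad
A=\begin{pmatrix}2&1&0&0\\1&2&0&0\\0&0&1&0\\0&0&0&1\end{pmatrix},\quad
\Gamma=\begin{pmatrix}1&0&0&0\\0&1&0&0\\0&0&2&1\\0&0&1&2\end{pmatrix}.
\]
Here $\det A\cdot\det\Gamma=9=\prod_s e_sm_s$, and \eqref{e:A} gives $d=24\cdot8\cdot4\cdot4/3=2^{10}$, which is $\prod_s|C_S(s)|$.

\section{Concluding remarks}\label{s:remarks}

\begin{rem}
Suppose that $S$ is a Sylow $p$-subgroup of a finite group $K$ and that $\cF=\cF_S(K)$. Then $\theta(g,h)=\sum_{\chi\in\Irr(K)}\chi(g)\overline{\chi(h)}$ is $\cF$-diagonal, and the corresponding matrix $A$ is the Cartan matrix $D^TD$ of \cite{L24}, where $D$ expresses the restrictions of the $\chi$ in terms of $B$. For an exotic system no such group $K$ is available. Lemma~\ref{lem:matrix} avoids this difficulty by producing $A$ directly, without a matrix $D$.
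\end{rem}

\begin{rem}
Section~\ref{s:proof} uses saturation only through Proposition~\ref{prop:theta}, so the formula holds for every fusion system that has a character $\theta$ as in that proposition. Some hypothesis is necessary: \cite[Ex.~2.6]{LS} gives a non-saturated system on the cyclic group of order $8$ for which the formula fails.
\end{rem}

\begin{thebibliography}{BLO03}

\bibitem[AKO11]{AKO11} M.~Aschbacher, R.~Kessar and B.~Oliver, \emph{Fusion systems in algebra and topology}, London Math. Soc. Lecture Note Ser. \textbf{391}, Cambridge University Press, 2011.

\bibitem[BLO03]{BLO03} C.~Broto, R.~Levi and B.~Oliver, The homotopy theory of fusion systems, \emph{J. Amer. Math. Soc.} \textbf{16} (2003), 779--856.

\bibitem[L24]{L24} T.~Lawrence, Representation rings of fusion systems and Brauer characters, arXiv:2409.03007.

\bibitem[LS]{LS} T.~Lawrence and J.~Semeraro, On character tables for fusion systems, arXiv:2510.09277. Numbering refers to the revised version, which contains the proof of the general case.

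\bibitem[O82]{O82} J.~B.~Olsson, unpublished notes on $\pi$-blocks, 1982; cited after \cite{L24} and \cite{LS}.

\bibitem[P16]{P16} S.~Park, Realizing fusion systems inside finite groups, \emph{Proc. Amer. Math. Soc.} \textbf{144} (2016), 3291--3294.

\bibitem[R06]{R06} K.~Ragnarsson, Classifying spectra of saturated fusion systems, \emph{Algebr. Geom. Topol.} \textbf{6} (2006), 195--252.

\bibitem[R15]{R15} S.~P.~Reeh, The abelian monoid of fusion-stable finite sets is free, \emph{Algebra Number Theory} \textbf{9} (2015), 2303--2324.

\bibitem[R16]{R16} S.~P.~Reeh, Transfer and characteristic idempotents for saturated fusion systems, \emph{Adv. Math.} \textbf{289} (2016), 161--211.

\bibitem[S24]{S24} B.~Sambale, Fusion invariant characters of $p$-groups, arXiv:2401.15706.

\end{thebibliography}

\end{document}
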